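\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\hG}{\widehat{\mathbb G}_m}
\newcommand{\hA}{\widehat{\mathbb A}}
\newcommand{\bt}{\mathbf t}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\oo}{\overline{0}}
\newcommand{\ok}{\overline{\kappa}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[The integral identity for every prime]{The $\ell$-adic integral identity for formal series and for every prime $\ell$}
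\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The integral identity of Kontsevich and Soibelman underlies the multiplicativity of motivic Donaldson-Thomas invariants. We settle its $\ell$-adic version for formal power series over an arbitrary complete discrete valuation ring and for every prime $\ell$. If $\ell$ differs from the residue characteristic $p$, the identity is a quasi-isomorphism with integral coefficients. If $\ell=p$, it fails outside degenerate cases, but it holds on the classes invariant under the multiplicative group, and it holds in equivariant cohomology. More generally, we compare hyperbolic localization with nearby cycles for all equivariant torsion sheaves. The tools are Berkovich spaces and a constant term operator which replaces homotopy invariance.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Kontsevich and Soibelman \cite{KS} obtain the motivic Donaldson-Thomas invariants of a three-dimensional Calabi-Yau category from a map between its motivic Hall algebra and a quantum torus. This map weights each object by the Milnor fiber of its potential. The potential is a formal power series, and for a direct sum of two objects it is invariant under rescaling one summand. The multiplicativity of the map depends on the following statement about the motivic Milnor fibers $\mathcal S$ of such a series.

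\begin{conjecture}[Integral identity \cite{KS}]\label{conj}
Let $\kappa$ be a field of characteristic zero, and let $x$, $y$, $z$ be systems of $d_1$, $d_2$, $d_3$ variables of weights $1$, $-1$, $0$. If $f\in\kappa[[x,y,z]]$ has weight zero and no constant term, then $\int_{\mathbf x\in\A^{d_1}_\kappa}\mathcal S_{f,\mathbf x}=[\A^1_\kappa]^{d_1}\mathcal S_{f(0,0,z),0}$ in $\mathscr M_\kappa^{\hat\mu}$.
\end{conjecture}

This equality of classes is now a theorem of Nguyen \cite{Ng}, which follows work of L\^e \cite{Le2}, Nicaise-Payne \cite{NP} and L\^e-Nguyen \cite{LN}. The $\ell$-adic version asks for a quasi-isomorphism between complexes of nearby cycles, and it makes sense in any characteristic. An argument for it is outlined in \cite[Prop.~9]{KS}. L\^e \cite{Le} proved it for polynomials over an algebraically closed field of characteristic zero. Richarz \cite{Ri} showed that Braden's hyperbolic localization \cite{Br} commutes with nearby cycles on spaces of finite type, which gives the polynomial case whenever $\ell$ is invertible in the residue field. For regular functions, Ivorra and Pham lifted the identity to motivic homotopy theory (see \cite{Ph}).

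In this article we remove both the algebraicity of $f$ and the condition on $\ell$. Let $R$ be any complete discrete valuation ring, with fraction field $K$ and residue field $\kappa$ of characteristic $p\geq0$. Let $C$ be the completion of a separable closure of $K$, and $\ok$ a separable closure of $\kappa$. Give $x_i$ a weight $v_i>0$, give $y_j$ a weight $-w_j<0$, and give the variables $z$ weight zero. Let $f_1,\dots,f_r$ be non-invertible elements of $R[[x,y,z]]$ all of whose monomials have weight zero. They belong to $R\{x\}[[y,z]]$, and we put
$$\mathfrak X=\Spf\big(R\{x\}[[y,z]]/(f_k)_k\big),\qquad \mathfrak Z=\Spf\big(R[[z]]/(f_k(0,0,z))_k\big).$$
The reduction of $\mathfrak X$ is $\A^{d_1}_\kappa$ and that of $\mathfrak Z$ is a point. The setting of Conjecture \ref{conj} is that of $R=\kappa[[t]]$ with the single equation $f-t$.

A class in $H^i_c(\A^{d_1}_{\ok},R\psi_{\mathfrak X}\Lambda)$ can be pulled back to $\hG\times\mathfrak X$ by the action and by the projection. We call it {\it invariant} if the two pull-backs agree (see Subsection \ref{actions}). Thus invariance refers to the group scheme $\Gm$, and not only to its points.

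\begin{theorem}\label{main}
Let $\ell$ be any prime, and let $\Lambda$ be $\Z/\ell^\nu\Z$, $\Z_\ell$ or $\Q_\ell$. There is a canonical morphism, compatible with the Galois action,
$$\rho: R\Gamma_c(\A^{d_1}_{\ok},R\psi_{\mathfrak X}\Lambda)\to R\Gamma_c(\A^{d_1}_C,\Lambda)\otimes(R\psi_{\mathfrak Z}\Lambda)_0$$
with the following properties.
\begin{itemize}
\item[(i)] If $\ell\neq p$, then $\rho$ is a quasi-isomorphism.
\item[(ii)] For every $\ell$, the morphism $\rho$ maps the invariant classes bijectively onto the cohomology of its target. It also induces an isomorphism in $\Gm$-equivariant cohomology, the action on the target being trivial.
\item[(iii)] If $\ell=p$, $d_1+d_2>0$ and $\mathfrak Z_\eta\neq\emptyset$, then the kernel of $\rho$ on cohomology of degree $d_1+1$ is not finitely generated over $\Lambda$.
\end{itemize}
\end{theorem}

For instance, in mixed characteristic we obtain the $p$-adic integral identity
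$$H^i_c(\A^{d_1}_{\ok},R\psi_{\mathfrak X}\Z_p)^{\Gm}\cong H^{i-2d_1}(\mathfrak Z_{\oeta},\Z_p)(-d_1).$$
Part (i) extends the identities of \cite{Le} and \cite{Ri} to formal series. To our knowledge, parts (ii) and (iii) are new even for polynomials. We deduce (i) and (ii) from Theorem \ref{general}, which treats all equivariant torsion sheaves, constructible or not. That theorem also gives the affine case of Richarz's theorem for $p$-adic nearby cycles (Corollary \ref{schemes}). Its proof yields in addition an identity of motives for formal series (Theorem \ref{motivic}).

When $\ell=p$, discs are not acyclic, nearby cycles do not commute with smooth pull-back, and Braden's theorem fails on the special fiber \cite{CP}. We proceed as follows. The cone of $\rho$ is built from two error terms. On each of them the action of $\tau\in\Gm$ extends to $\tau=0$, where it becomes zero. We then construct an operator which extracts the constant term in $\tau$. It kills the error terms and fixes the invariant classes.

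The use of Berkovich spaces comes from \cite{KS,Le}, and contraction arguments are the basis of \cite{Br,Ri}. The constant term is modelled on Bass's fundamental theorem \cite{Ba}, and the idea of replacing $\A^1$-homotopies by $\PP^1$-homotopies appears in \cite{AHI}. Kubrak and Prikhodko \cite{KP} showed, for smooth proper schemes, that the equivariant $p$-adic cohomology of Raynaud generic fibers agrees with the algebraic one.

\section{Preliminaries on nearby cycles}\label{sec2}

\subsection{Notation}
Let $\varpi$ be a uniformizer of $R$. Formal schemes are special formal $R$-schemes in the sense of \cite{Ber3}, and their products are taken over $R$. For such a $\mathfrak Y$, we write $\mathfrak Y_0$ for the reduction, $\mathfrak Y_\eta$ for the generic fiber, and $\mathfrak Y_{\oo}$, $\mathfrak Y_{\oeta}$ for their extensions to $\ok$ and $C$. The $\varpi$-adic completion of an $R$-scheme $T$ is $\widehat T$. If $G$ is a sheaf or a complex and $E$ is locally closed, $G_E$ is the restriction of $G$ to $E$, extended by zero.

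Unless stated otherwise, $\Lambda=\Z/n\Z$ with $n=\ell^\nu$, and sheaves are \'etale sheaves of $\Lambda$-modules. As in \cite{Le}, cohomology with coefficients in $\Z_\ell$ is the projective limit of the groups with finite coefficients, and one tensors it with $\Q$ to get coefficients in $\Q_\ell$.

\subsection{Results of Berkovich}
We use the nearby cycles functor $R\psi:D^+(\mathfrak Y_{\oeta},\Lambda)\to D^+(\mathfrak Y_{\oo},\Lambda)$ of \cite[\S2]{Ber3}, which is recalled in \cite[\S2.5]{Le}. The following facts hold for every $\ell$.
\begin{itemize}
\item[(B1)] The sheaf $R^i\psi G$ is associated with $\mathfrak U\mapsto H^i(\mathfrak U_{\oeta},G)$, for $\mathfrak U$ \'etale over $\mathfrak Y$. A morphism $\varphi$ of formal schemes gives a morphism $\varphi^*R\psi\to R\psi\varphi^*$, which is invertible if $\varphi$ is \'etale. The functor $R\psi$ commutes with proper direct images \cite[Prop.~2.2, Cor.~2.3]{Ber3}.
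\item[(B2)] For a separated morphism $h$ of analytic spaces, the geometric stalks of $R^ih_!G$ are the groups $H^i_c$ of the geometric fibers \cite[Thm.~5.3.1]{Ber1}.
\item[(B3)] For a separated morphism $h$ of algebraic varieties, $Rh_!$ commutes with analytification \cite[Thm.~7.1.1]{Ber1}.
\end{itemize}
We also use proper base change for schemes, which holds for all torsion sheaves.

Let $Y$ be a $C$-variety, $L$ a constructible sheaf on $Y$ with free stalks, and $G$ a sheaf on a $C$-analytic space $S$. Comparing stalks by (B2) and (B3), we get
\begin{equation}\label{kun0}
R\Gamma_c(Y,L)\otimes^L G\cong R\pr_!(L\boxtimes G),\qquad \pr:Y^{\an}\times S\to S.
\end{equation}
Recall that $R\Gamma_c(\A^d_C,\Lambda)=\Lambda(-d)[-2d]$ if $\ell\neq\operatorname{char}K$, and that this complex is zero if $\ell=\operatorname{char}K$ and $d>0$.

\subsection{Triples and their cohomology}
A {\it triple} $\bt=(\mathfrak Y,E,G)$ consists of a formal scheme, a locally closed subset $E\subset\mathfrak Y_0$ and a sheaf $G$ on $\mathfrak Y_{\oeta}$. Put
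$$R\Gamma(\bt)=R\Gamma(\mathfrak Y_{\oo},(R\psi G)_E),$$
and let $H^i(\bt)$ be its cohomology. By (B1), there is a pull-back $H^i(\bt)\to H^i(\bt')$ whenever we have $\varphi:\mathfrak Y'\to\mathfrak Y$, with $E'$ closed in $\varphi^{-1}(E)$, and a morphism $\varphi^*G\to G'$. A short exact sequence of sheaves $G$ gives a long exact sequence. So does a partition of $E$ into an open and a closed subset.

Let $T$ be a smooth separated $R$-scheme of finite type, and $L$ a constructible sheaf with free stalks on $T_C$. We set
$$H^i(\bt;T,L)=H^i(\widehat T\times\mathfrak Y,\ T_\kappa\times E,\ L\boxtimes G),$$
and we omit $L$ when $L=\Lambda$. The value of $\alpha\in H^i(\bt;T)$ at $s\in T(R)$ is its pull-back $\alpha(s)\in H^i(\bt)$. Equivalently, it is the image of $\alpha$ in $H^i(\bt;T,\Lambda_s)=H^i(\bt)$. By (\ref{kun0}), (B1) and proper base change, the product gives a K\"unneth isomorphism
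\begin{equation}\label{kun}
R\Gamma(\PP^1_C,L)\otimes^L R\Gamma(\bt)\cong R\Gamma(\bt;\PP^1,L).
\end{equation}
Here we used that $R\Gamma(\PP^1_C,L)$ is a perfect complex. The isomorphism is natural in $\bt$, and natural in $L$ for morphisms in the derived category.

\subsection{Two lemmas on the projective line}
Let $\tau$ be the coordinate on $\A^1\subset\PP^1$. Let $J$ be the constant sheaf $\Lambda$ on $\mathbb G_{m,C}$, extended by zero to $\PP^1_C$.

\begin{lemma}[Constant term]\label{const}
For every $\ell$, there are homomorphisms $c:H^i(\bt;\Gm)\to H^i(\bt)$ such that
$$c(\alpha|_{\Gm})=\alpha(0)\qquad\text{for all }\alpha\in H^i(\bt;\A^1).$$
They commute with pull-backs in $\bt$ and with the maps in the long exact sequences above, up to sign in the case of the connecting maps.
\end{lemma}

\begin{proof}
The sequence $0\to J\to\Lambda\to\Lambda_0\oplus\Lambda_\infty\to0$ gives a morphism $\delta_0:\Lambda_0\to J[1]$. The cohomology modules of $R\Gamma(\PP^1_C,J)$ are free, and $\delta_0(1)$ is a basis of $H^1$. Hence $\delta_0:\Lambda\to R\Gamma(\PP^1_C,J)[1]$ has a retraction, which we fix. By (\ref{kun}) it yields a natural map
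$$\lambda:H^{i+1}(\bt;\PP^1,J)\to H^i(\bt),\qquad \lambda\delta_0=\mathrm{id}.$$
The covering of $\PP^1$ by $\A^1$ and $\PP^1\setminus\{0\}$ gives a Mayer-Vietoris boundary
$$\partial:H^i(\bt;\Gm)=H^i(\bt;\Gm,J)\to H^{i+1}(\bt;\PP^1,J).$$
The map $c=-\lambda\partial$ has the required naturality. It remains to show that $\partial(\alpha|_{\Gm})=-\delta_0(\alpha(0))$.

Let $I_L$ be the derived direct image on $\PP^1_{\ok}$ of $(R\psi(L\boxtimes G))_{\PP^1\times E}$. We represent these complexes by an exact sequence
$$0\to I_J\to I_\Lambda\to I_{\Lambda_0}\oplus I_{\Lambda_\infty}\to0$$
of bounded below complexes of injective sheaves, in which $I_{\Lambda_0}$ and $I_{\Lambda_\infty}$ are supported at $0$ and $\infty$. View $\alpha$ as a cocycle in $I_\Lambda(\A^1)$, and lift $(\alpha(0),0)$ to $\beta\in I_\Lambda(\PP^1)$. Then $d\beta$ represents $\delta_0(\alpha(0))$. On $\Gm$, the cocycle $\alpha$ is the difference of $\alpha-\beta\in I_J(\A^1)$ and $-\beta\in I_J(\PP^1\setminus\{0\})$. So $-d\beta$ represents $\partial(\alpha|_{\Gm})$.
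\end{proof}

\begin{lemma}\label{rigid}
If $\ell\neq p$, then $\alpha(0)=\alpha(1)$ for all $\alpha\in H^i(\bt;\A^1)$.
\end{lemma}

\begin{proof}
Let $W=\PP^1\setminus\{0,1\}$, let $J'$ be the extension by zero of $\Lambda$ from $W_C$, and let $\delta:\Lambda_0\oplus\Lambda_1\to J'[1]$ be the boundary. Write $\mathrm{cl}_s:\Lambda_s\to\Lambda(1)[2]$ for the Gysin morphism of a point. The composite of $\mathrm{cl}_0-\mathrm{cl}_1$ with $\Lambda\to\Lambda_0\oplus\Lambda_1$ is the class of a divisor of degree zero, so it vanishes. Hence $\mathrm{cl}_0-\mathrm{cl}_1=\gamma\delta$ for some $\gamma:J'[1]\to\Lambda(1)[2]$.

The restriction of $\gamma$ to $W_C$ lies in $H^1(W_C,\mu_n)$, which is generated by the Kummer class of $1-\tau^{-1}$. Thus $\gamma$ becomes zero on the covering $W'\to W$ defined by $s^n=1-\tau^{-1}$. As $\ell\neq p$, this is an \'etale morphism of $R$-schemes, and it has the section $s=1$ over $\infty$. By excision, $\gamma$ acts as zero on cohomology with supports in $\{\infty\}\times\mathfrak Y_{\oo}$.

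The class $\xi=\delta(\alpha(0),\alpha(1))\in H^{i+1}(\bt;\PP^1,J')$ vanishes over $\A^1$, because there $(\alpha(0),\alpha(1))$ comes from $\alpha$. So $\xi$ comes from a class with supports in $\{\infty\}\times\mathfrak Y_{\oo}$, and $\gamma\xi=0$. By (\ref{kun}), the trace of $\PP^1_C$ sends $\gamma\xi$ to $\alpha(0)-\alpha(1)$.
\end{proof}

\subsection{Actions of the multiplicative group}\label{actions}
A triple is {\it equivariant} if it is given with an action $\sigma$ of $\hG$ on $\mathfrak Y$ which preserves $E$, and an isomorphism $\sigma^*G\cong\pr^*G$ satisfying the cocycle condition. Then $\Gm(T)$ acts on $H^i(\bt;T)$, functorially in $T$, and there are two maps
$$\sigma^*,\ \pr^*:H^i(\bt;T)\to H^i(\bt;\Gm\times T).$$
The first is the second followed by the action of $\tau\in\Gm(\Gm\times T)$. A class $m$ is {\it invariant} if $\sigma^*m=\pr^*m$. It is {\it $N$-invariant} if it is invariant for the action composed with $\tau\mapsto\tau^N$. We define an endomorphism of $H^i(\bt;T)$ by
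$$e=c\circ\sigma^*.$$
By Lemma \ref{const}, $e$ fixes the invariant classes. It commutes with pull-backs in $T$ and with the action of $\Gm(T)$, and it is compatible with the long exact sequences of equivariant triples.

The bar construction of the action is a simplicial formal scheme $\hG^\bullet\times\mathfrak Y$, carrying a subset $E_\bullet$ and a sheaf $G_\bullet$. The {\it equivariant cohomology} $H^*_{\Gm}(\bt)$ is the cohomology of its geometric reduction with coefficients in $(R\psi G_\bullet)_{E_\bullet}$. There is the usual spectral sequence
\begin{equation}\label{bar}
E_1^{k,i}=H^i(\bt;\Gm^k)\Rightarrow H^{k+i}_{\Gm}(\bt),
\end{equation}
whose first differential $d$ is that of group cochains.

We say that $\bt$ is {\it contracted} if, for all $T$ and all $m\in H^i(\bt;T)$, the class $\sigma^*m$ extends to a class $\alpha\in H^i(\bt;\A^1\times T)$ with $\alpha(0)=0$. This property persists when the action is composed with $\tau\mapsto\tau^N$, for $N\geq1$.

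\begin{proposition}\label{contr}
Let $\bt$ be contracted. Then $e=0$ on every $H^i(\bt;T)$, and $H^*_{\Gm}(\bt)=0$. If $\ell\neq p$, then also $H^*(\bt)=0$.
\end{proposition}

\begin{proof}
With $m$ and $\alpha$ as in the definition, Lemma \ref{const} gives $em=\alpha(0)=0$. If $\ell\neq p$, Lemma \ref{rigid} gives $m=\alpha(1)=\alpha(0)=0$.

For $\phi\in H^i(\bt;\Gm^k)$, define $h\phi\in H^i(\bt;\Gm\times\Gm^{k-1})$ by
$$(h\phi)(\tau;g_1,\dots,g_{k-1})=\sum_{j=0}^{k-1}(-1)^j\phi(g_1,\dots,g_j,\tau,g_{j+1},\dots,g_{k-1}).$$
This is the standard homotopy for the action of a central element, so $dh+hd=\sigma^*-\pr^*$. Now take the constant term in $\tau$. It commutes with $d$, which is an alternating sum of pull-backs not involving $\tau$. We obtain $d(ch)+(ch)d=e-\mathrm{id}=-\mathrm{id}$. Hence $E_2=0$ in (\ref{bar}).
\end{proof}

\section{Equivariant sheaves and comparisons}\label{sec3}

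\subsection{Enlarging the data}
Let $\mathfrak S$ be a formal scheme, whose points we denote by $z$. Let $\mathfrak D$ be either $\Spf R[[y]]$ or $\Spf R\{y\}$, and put
$$\mathfrak V=\hA^{d_1}\times\mathfrak D\times\mathfrak S,\qquad V=\A^{d_1,\an}_K\times\A^{d_2,\an}_K\times\mathfrak S_\eta\supset\mathfrak V_\eta.$$
Replacing $\tau$ by $\tau^{-1}$ changes neither invariant classes nor equivariant cohomology. We may therefore write the action as
$$\sigma(\tau,x,y,z)=(\tau\cdot x,\tau\cdot y,z),\qquad \tau\cdot x=(\tau^{-v_i}x_i)_i,\quad \tau\cdot y=(\tau^{w_j}y_j)_j.$$
Let $F$ be any $\Gm^{\an}$-equivariant sheaf on $V$. On both the reduction and the analytic space $V$, let $q$ denote the projection $(x,0,z)\mapsto z$ from the locus $y=0$.

\begin{theorem}\label{general}
There is a canonical morphism of complexes on $\mathfrak S_{\oo}$
$$\rho:Rq_!\big((R\psi_{\mathfrak V}F)|_{y=0}\big)\to R\psi_{\mathfrak S}\big(Rq_!(F|_{y=0})\big)$$
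with the following properties.
\begin{itemize}
\item[(i)] If $\ell\neq p$, it is a quasi-isomorphism.
\item[(ii)] For every $\ell$ and every $N\geq1$, it induces a bijection between the $N$-invariant classes in the groups $H^i(\mathfrak S_{\oo},-)$ of the two sides. It also induces an isomorphism in equivariant cohomology.
\item[(iii)] Every class of the target is $n^2$-invariant. Consequently $H^i(\mathfrak S_{\oo},\rho)$ is surjective and has a canonical section.
\end{itemize}
\end{theorem}

The actions in this statement are those of the triples $\mathbf m$ and $\mathbf l$ defined next.

\subsection{Constructing the comparison morphism}\label{construct}
Let $\PP=\Proj R[x_0,x]$, where $\deg x_0=1$ and $\deg x_i=v_i$. It contains $\A^{d_1}$ as the complement of $H=\{x_0=0\}$, and the action extends by $\tau\cdot[x_0:x]=[\tau x_0:x]$. Put $\mathfrak Y=\widehat\PP\times\mathfrak D\times\mathfrak S$. Since $\PP$ is proper,
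$$\mathfrak Y_{\oeta}=\PP_C^{\an}\times\mathfrak D_{\oeta}\times\mathfrak S_{\oeta}.$$
Let $\widetilde F$ be the sheaf on this space obtained by extending $F$ by zero from $\{x_0\neq0\}$. The action is defined on $\mathfrak Y_{\oeta}$ for $0<|\tau|\leq1$, and over this punctured disc we have
\begin{equation}\label{equiv}
\sigma^*\widetilde F\cong\pr^*\widetilde F.
\end{equation}
The same is true for $F'=\widetilde F_{\{y\neq0\}}$ and $F^+=\widetilde F_{\{y=0\}}$, which fit in an exact sequence $0\to F'\to\widetilde F\to F^+\to0$.

In $\mathfrak Y_0$ consider the closed subset $P=\PP_\kappa\times\{0\}\times\mathfrak S_0$, its open subset $U=\A^{d_1}_\kappa\times\{0\}\times\mathfrak S_0$, and $B=P\setminus U$. We get five equivariant triples
\begin{gather*}
\mathbf m=(\mathfrak Y,U,\widetilde F),\qquad \mathbf m'=(\mathfrak Y,P,\widetilde F),\qquad \mathbf l=(\mathfrak Y,P,F^+),\\
\mathbf n_1=(\mathfrak Y,B,\widetilde F),\qquad \mathbf n_2=(\mathfrak Y,P,F'),
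\end{gather*}
and two exact triangles
\begin{equation}\label{triangles}
\begin{aligned}
&R\Gamma(\mathbf m)\stackrel{\rho_1}{\longrightarrow}R\Gamma(\mathbf m')\longrightarrow R\Gamma(\mathbf n_1)\to,\\
&R\Gamma(\mathbf n_2)\longrightarrow R\Gamma(\mathbf m')\stackrel{\rho_2}{\longrightarrow}R\Gamma(\mathbf l)\to.
\end{aligned}
\end{equation}
They come from triangles on $P$, and they exist also with parameters $T$ and in equivariant cohomology.

The direct image of $(R\psi\widetilde F)_U$ on $\mathfrak S_{\oo}$ is the source in Theorem \ref{general}. The sheaf $F^+$ lives on the generic fiber of $\widehat\PP\times\{0\}\times\mathfrak S$, which is proper over $\mathfrak S$ and has reduction $P$. By (B1), the direct image of $(R\psi F^+)_P$ is therefore the target. We define $\rho$ as the direct image of $(R\psi\widetilde F)_U\to(R\psi\widetilde F)_P\to(R\psi F^+)_P$. On global cohomology it is $\rho_2\rho_1$.

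\subsection{Contracting the error terms}
Adding a parameter $T$ amounts to replacing $\mathfrak S$ by $\widehat T\times\mathfrak S$. Moreover, a class in $H^i(\bt;\A^1)$ which comes from $H^i(\bt;\A^1,J)$ has value zero at $0$. In the next two lemmas it is thus enough to extend $\sigma^*m$, for $m\in H^i(\bt)$, to a class in $H^i(\bt;\A^1,J)$.

\begin{lemma}\label{n1}
The triple $\mathbf n_1$ is contracted.
\end{lemma}

\begin{proof}
Let $\PP^\circ\subset\PP$ be the complement of the section $x=0$, and put $\mathfrak Y^\circ=\widehat{\PP^\circ}\times\mathfrak D\times\mathfrak S$. The closed set $B$ lies in $\mathfrak Y^\circ$, so we may replace $\mathfrak Y$ by $\mathfrak Y^\circ$. The formulas $[\tau x_0:x]$ and $\tau\cdot y$ extend the action to a morphism
$$\overline\sigma:\hA^1\times\mathfrak Y^\circ\to\mathfrak Y^\circ,$$
which maps $\A^1_\kappa\times B$ into $B$. On generic fibers it maps $\{\tau=0\}$ into $\{x_0=0\}$, where $\widetilde F$ vanishes. Together with (\ref{equiv}), this gives $\overline\sigma^*\widetilde F\cong J\boxtimes\widetilde F$. So $\overline\sigma^*m$ is the required extension.
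\end{proof}

\begin{lemma}\label{n2}
The triple $\mathbf n_2$ is contracted.
\end{lemma}

\begin{proof}
Here the action does not extend to $\tau=0$, but it does so after we push forward along $\PP$. Write $u$ for a point of $\PP$, and let
$$\pi:\hA^1\times\mathfrak Y\to\hA^1\times\mathfrak D\times\mathfrak S$$
be the projection. It is proper, and $\A^1_\kappa\times P$ is the inverse image of $\A^1_\kappa\times\{0\}\times\mathfrak S_0$. By (B1) and proper base change, for any sheaf $G$ we have
\begin{equation}\label{push}
H^i(\hA^1\times\mathfrak Y,\ \A^1_\kappa\times P,\ G)=H^i(\A^1_{\ok}\times\{0\}\times\mathfrak S_{\oo},\ R\psi R\pi_*G).
\end{equation}

Define $b:\hA^1\times\mathfrak Y\to\mathfrak Y$ by $b(\tau,u,y,z)=(u,\tau\cdot y,z)$. It maps $\A^1_\kappa\times P$ into $P$, so $b^*m$ belongs to the group (\ref{push}) for $G=b^*F'$. We claim that
\begin{equation}\label{claim}
R\pi_*b^*F'\cong R\pi_*(J\boxtimes F').
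\end{equation}
Both $b^*F'$ and $J\boxtimes F'$ vanish along $\tau=0$. By (B2), both sides of (\ref{claim}) are then extensions by zero from $\{\tau\neq0\}$. Over this open set, $\theta(\tau,u,y,z)=(\tau,\tau\cdot u,y,z)$ is an analytic automorphism with $\pi\theta=\pi$ and $b\theta=\sigma$. Pull-back by $\theta$ gives isomorphisms $R\pi_*b^*F'\cong R\pi_*\sigma^*F'\cong R\pi_*\pr^*F'$ there. This proves the claim.

By (\ref{push}) and (\ref{claim}), $b^*m$ corresponds to a class $\alpha\in H^i(\mathbf n_2;\A^1,J)$. Over $|\tau|=1$, the map $\theta$ comes from an automorphism of $\hG\times\mathfrak Y$ which preserves $\mathbb G_{m,\kappa}\times P$. Hence $\alpha|_{\Gm}=\theta^*b^*m=\sigma^*m$.
\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{main}}\label{sec4}

\subsection{Using the constant term}
We prove parts (i) and (ii) of Theorem \ref{general}. Proposition \ref{contr} applies to $\mathbf n_1$ and $\mathbf n_2$. If $\ell\neq p$, it shows with (\ref{triangles}) that $\rho$ is bijective on cohomology over $\mathfrak S_{\oo}$. The same holds for every formal scheme \'etale over $\mathfrak S$, which gives (i). For arbitrary $\ell$, the proposition gives the assertion on equivariant cohomology.

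For the invariant classes we may take $N=1$, since the error terms remain contracted for each power of the action. The operator $e$ is zero on $H^*(\mathbf n_1;T)$ and $H^*(\mathbf n_2;T)$. By (\ref{triangles}), it kills the kernels and cokernels of $\rho_1$ and $\rho_2$. Therefore, for every $T$,
\begin{equation}\label{nil}
e^2\text{ kills the kernel and the cokernel of }\rho:H^i(\mathbf m;T)\to H^i(\mathbf l;T).
\end{equation}
If $m$ is invariant and $\rho(m)=0$, it follows that $m=e^2m=0$.

Now let $l\in H^i(\mathbf l)$ be invariant. By (\ref{nil}), $l=e^2l=\rho(m_0)$ for some $m_0$. Put $m=e^2m_0$, so that $\rho(m)=l$. Since $em_0-m_0$ lies in the kernel of $\rho$, (\ref{nil}) gives $em=m$. Consider
$$\epsilon=\sigma^*m-\pr^*m\in H^i(\mathbf m;\Gm).$$
We have $\rho(\epsilon)=0$ because $l$ is invariant. We have $e\epsilon=\epsilon$ because $e$ commutes with $\pr^*$ and with the action of $\tau\in\Gm(\Gm)$. Applying (\ref{nil}) with $T=\Gm$, we find $\epsilon=e^2\epsilon=0$. So $m$ is invariant, and (ii) is proved.

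\subsection{Using the space of orbits}
We prove part (iii) of Theorem \ref{general}. It suffices to show that $g^{n^2}$ acts trivially on $H^i(\mathbf l;T)$ for all $T$ and $g\in\Gm(T)$. Put $S=(\widehat T\times\mathfrak S)_{\oeta}$, and write $F$ also for its pull-back to $\{y=0\}=\A^{d_1,\an}_C\times S$. Let
$$h:(\A^{d_1,\an}_C\setminus\{0\})\times S\to H_C^{\an}\times S$$
be the quotient map. The element $g$ acts on the sheaves $F|_{x=0}$ and $R^jh_!F$. It acts trivially on the stalks of the first, because $\Gm^{\an}$ is connected and fixes the locus $x=0$ pointwise.

By (B2), a stalk of $R^jh_!F$ is $H^j_c(O,F)$, where $O$ is an orbit over an algebraically closed field and $g$ acts by a translation. The orbit map $\phi:\Gm\to O$ is a power map, hence the composite of a radicial and a finite \'etale morphism. The equivariant sheaf $\phi^*F$ is constant, say with value $M$. So $F|_O$ is both a subsheaf and a quotient of $\phi_*M$, with locally constant cokernel and kernel. All these sheaves are algebraic, and their groups $H^j_c$ vanish for $j\neq1,2$. Thus $H^1_c(O,F)$ embeds in $H^1_c(\Gm,M)$, and $H^2_c(O,F)$ is a quotient of $H^2_c(\Gm,M)$. Translations act trivially on
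$$H^1_c(\Gm,M)=(M\oplus M)/M\quad\text{and}\quad H^2_c(\Gm,M)=H^2(\PP^1,M).$$
Hence $g$ acts trivially on $R^jh_!F$, and this sheaf is zero for $j\neq1,2$.

Now $H^i(\mathbf l;T)=H^i(S,Rq_!F)$. Separating the locus $x=0$ and using the Leray spectral sequence of $h$, we obtain a filtration of this group with three graded pieces, on each of which $g$ is the identity. So $(g-1)^3=0$. Since $n$ divides $n^2$ and $\binom{n^2}{2}$, the binomial formula gives $g^{n^2}=1$. This completes the proof of Theorem \ref{general}. \qed

\subsection{Returning to the series}\label{series}
We prove parts (i) and (ii) of Theorem \ref{main}. Take $\mathfrak D=\Spf R[[y]]$ and $\mathfrak S=\Spf R[[z]]$. Put $\|x\|=\max_i|x_i|^{1/v_i}$ and $\|y\|=\max_j|y_j|^{1/w_j}$, an empty maximum being zero. The set
$$\Omega=\{(x,y,z)\in V:\ \|x\|\,\|y\|<1\}$$
is open, stable under $\Gm^{\an}$, and contains $\mathfrak V_\eta$. A monomial $x^\alpha y^\beta$ of weight zero has absolute value at most $(\|x\|\,\|y\|)^{k}$, where $k=\sum v_i\alpha_i=\sum w_j\beta_j$. There are finitely many such monomials for each $k$. Hence $f_1,\dots,f_r$ converge to invariant analytic functions on $\Omega$.

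Let $X\subset\Omega$ be their common zero locus, and take $F=\Lambda_X$. This sheaf is equivariant. As $X\cap\mathfrak V_\eta=\mathfrak X_\eta$, we have $R\psi_{\mathfrak V}F=R\psi_{\mathfrak X}\Lambda$. As $f_k(x,0,z)=f_k(0,0,z)$, we have $X\cap\{y=0\}=\A^{d_1,\an}_K\times\mathfrak Z_\eta$. So (\ref{kun0}) gives
$$Rq_!(F|_{y=0})=R\Gamma_c(\A^{d_1}_C,\Lambda)\otimes\Lambda_{\mathfrak Z_{\oeta}},$$
and the same formula holds with parameters $T$. This complex is concentrated in degree $2d_1$. The group $\Gm(T)$ acts trivially on it, since linear automorphisms act trivially on $H^{2d_1}_c(\A^{d_1},\Lambda)$.

For finite $\Lambda$, parts (i) and (ii) now follow from Theorem \ref{general}. The construction of $\rho$ is functorial, so it commutes with the Galois action and with change of $\nu$. The invariant classes form the kernel of $\sigma^*-\pr^*$, and kernels commute with projective limits and with $\otimes\,\Q$. This gives the cases of $\Z_\ell$ and $\Q_\ell$.

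\subsection{The final step of the proof}
It remains to prove part (iii) of Theorem \ref{main}, so let $\ell=p$. By (ii), the kernel of $\rho$ is isomorphic to the quotient of the cohomology by its invariant classes.

After a finite extension of $K$, which does not change the geometric nearby cycles, $\mathfrak Z$ has an $R$-point $z_0$. Let $\mathfrak W=\hA^{d_1}$ if $d_1>0$, and $\mathfrak W=\Spf R[[y]]$ if $d_1=0$. The equivariant projection $\mathfrak X\to\mathfrak W$ is an isomorphism on reductions. It has a section, given by $x\mapsto(x,0,z_0)$ in the first case and by $y\mapsto(y,z_0)$ in the second. Thus pull-back from $\mathfrak W$ is injective for every parameter scheme $T$, and so it is injective modulo invariant classes. By (ii) applied to $\mathfrak W$, the invariant classes for $\mathfrak W$ form a module generated by one element. It is therefore enough to find infinitely many $\Lambda$-linearly independent classes in $H^{d_1+1}_c(\A^{d_1}_{\ok},R\psi_{\mathfrak W}\Lambda)$.

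Let $u_1,\dots,u_d$ be variables, $d\geq1$, and put $\omega=u_1\cdots u_d$. For $k\geq1$ prime to $p$, we define a $\Z_p$-torsor $\mathcal T_k$ as follows. If $\operatorname{char}K=0$, we fix an isomorphism $\Z_p(1)\cong\Z_p$ over $C$ and take the Kummer torsor of $1+\omega^k$. If $\operatorname{char}K=p$, we take the Artin-Schreier-Witt torsor of the Witt vector $(\varpi^{-1}\omega^k,0,0,\dots)$. In both cases $\mathcal T_k$ is defined on the geometric generic fiber of a Zariski neighborhood of the origin in $\Spf R\{u\}$, and it is canonically trivial along $\omega=0$.

\begin{lemma}\label{indep}
On the open unit polydisc $D$ over $C$, the classes of the $\mathcal T_k$ in $H^1(D,\Z/p^\nu\Z)$ are linearly independent over $\Z/p^\nu\Z$.
\end{lemma}

\begin{proof}
As $D$ is connected, $H^1(D,\Z/p\Z)\to H^1(D,\Z/p^\nu\Z)$ is injective. A nontrivial relation, multiplied by a suitable power of $p$, thus gives a nontrivial relation modulo $p$. Let its coefficients be $c_k\in\{0,\dots,p-1\}$, and let $k_0$ be the least index with $c_{k_0}\neq0$.

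In characteristic zero the relation says that $\prod(1+\omega^k)^{c_k}=g^p$ with $g\in\mathcal O(D)$. Then $|g|\leq1$ on $D$, so the coefficients of $g$ are integral. The reduction of $g^p$ involves only exponents divisible by $p$. But the reduction of the product contains the term $c_{k_0}\omega^{k_0}$, a contradiction.

In characteristic $p$ the relation says that $g^p-g=\varpi^{-1}\sum c_k\omega^k$ with $g\in\mathcal O(D)$. Comparing coefficients, we see that the coefficient of $\omega^{k_0p^j}$ in $g$ has absolute value $|\varpi|^{-p^j}$ for all $j\geq0$. Such a series does not converge on $D$.
\end{proof}

If $d_1=0$, the lemma with $u=y$ provides the required classes. Suppose $d=d_1>0$. We compactify $\hA^d$ by $(\widehat\PP^1)^d$ and put $u_i=1/x_i$. Let $G$ be the extension by zero of $\Lambda$ from $\A^{d,\an}_C$. For $I\subset\{1,\dots,d\}$, let $Q_I\subset(\PP^1_{\ok})^d$ be defined by $u_i=0$ for $i\in I$. The boundary of $\A^d$ gives a spectral sequence
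$$E_1^{j,s}=\bigoplus_{|I|=j}H^s(Q_I,R\psi G)\Rightarrow H^{j+s}_c(\A^d_{\ok},R\psi_{\mathfrak W}\Lambda).$$
Let $|I|=d-k$. The set $Q_I$ is a fiber of the projection to $(\PP^1)^I$. By (\ref{kun0}), the derived direct image of $G$ under this projection is concentrated in degree $2k$. By (B1) and proper base change, $E_1^{d-k,s}=0$ for $s<2k$. In particular, all differentials $E_k^{d-k,k}\to E_k^{d,1}$ with $k\geq1$ vanish. So the stalk $E_1^{d,1}=(R^1\psi G)_{u=0}$ embeds in $H^{d+1}_c$.

The torsors $\mathcal T_k$, with their trivializations along $\omega=0$, define elements of this stalk, compatibly in $\nu$. The stalk maps to $H^1(D,\Lambda)$ by restriction to the formal fiber $D$, so these elements are linearly independent by Lemma \ref{indep}. Their limits are then independent over $\Z_p$, and hence over $\Q_p$. This completes the proof of Theorem \ref{main}. \qed

\section{Two complements}\label{sec5}

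\subsection{Nearby cycles of schemes}
Let $X$ be an affine $R$-scheme of finite type with an action of $\Gm$, and let $q:X^+\to X^0$ be the projection from the attractor to the fixed locus. Write $R\Psi$ for algebraic nearby cycles.

\begin{corollary}\label{schemes}
Let $\mathcal F$ be an equivariant sheaf of $\Z/n\Z$-modules on $X_K$, where $n$ is a power of any prime. Then the conclusions of Theorem \ref{general} hold for
$$Rq_!\big((R\Psi\mathcal F)|_{X^+}\big)\to R\Psi\big(Rq_!(\mathcal F|_{X^+})\big).$$
\end{corollary}

\begin{proof}
Choose homogeneous generators $x$, $y$, $z$ of $\mathcal O(X)$, of positive, negative and zero weights. They embed $X$ in an affine space, with $X^+=X\cap\{y=0\}$ and $X^0=X\cap\{x=y=0\}$. Apply Theorem \ref{general} to the analytification of the direct image of $\mathcal F$, with $\mathfrak D=\Spf R\{y\}$ and $\mathfrak S=\Spf R\{z\}$. For every torsion sheaf, the nearby cycles of a scheme of finite type over $R$ agree with those of its $\varpi$-adic completion \cite[Cor.~5.3]{Ber2}. Together with (B3), this identifies the algebraic and analytic complexes, for every parameter scheme $T$.
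\end{proof}

For $\ell\neq p$ this is contained in \cite[Thm.~3.3]{Ri}. The new case is $\ell=p$.

\subsection{Rigid analytic motives}
Let $K'$ be $K$ or $C$, with residue field $\kappa'$. In this subsection, generic fibers are taken over $K'$. We use the stable categories $\mathbf{RigSH}$ of Ayoub, Gallauer and Vezzani, and the following results of \cite[\S\S2.2, 3.1, 4]{AGV}. These categories have six functors, satisfying localization for Zariski closed immersions, smooth base change and proper base change. For the projection $q$ from $\A^{d,\an}$ one has $q_!q^*=(-d)[-2d]$. For an $R$-scheme $Y$ of finite type there is a generic fiber functor $\mathbf{SH}(Y_{\kappa'})\to\mathbf{RigSH}(\widehat Y_\eta)$. It commutes with inverse images and with the left adjoints of smooth inverse images. Its right adjoint $\chi_Y$ therefore commutes with direct images and with smooth inverse images.

For a closed formal subscheme $\mathfrak Y$ of $\widehat Y\times\Spf R[[y,z]]$, let $\chi_{\mathfrak Y}$ be the direct image along $\mathfrak Y_\eta\to\widehat Y_\eta$ followed by $\chi_Y$. This defines $\chi_{\mathfrak X}$, with $Y=\A^{d_1}$, and $\chi_{\mathfrak Z}$, with $Y=\Spec R$.

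\begin{theorem}\label{motivic}
Let $\mathfrak X$ and $\mathfrak Z$ be as in Theorem \ref{main}, and let $M\in\mathbf{RigSH}(K')$. Then in $\mathbf{SH}(\kappa')$ there is a canonical isomorphism
$$q_!\,\chi_{\mathfrak X}(M|_{\mathfrak X_\eta})\cong\chi_{\mathfrak Z}(M|_{\mathfrak Z_\eta})(-d_1)[-2d_1].$$
\end{theorem}

\begin{proof}
With the notation of Subsection \ref{series}, let $F$ be the direct image of $M|_X$ on $\Omega$, extended by zero. Form the five triples of Subsection \ref{construct}, with $\chi$ in place of $R\psi$. Localization gives the triangles (\ref{triangles}) in $\mathbf{SH}(\kappa')$. As in Subsection \ref{series}, the terms for $\mathbf m$ and $\mathbf l$ are the two sides of the identity. Fix $A\in\mathbf{SH}(\kappa')$, and read $H^i(\bt;T)$ as the group of morphisms from $A[-i]$ to the corresponding direct image on $\Spec\kappa'$.

Each of the morphisms $\overline\sigma$, $b$, $\pi$ in Lemmas \ref{n1} and \ref{n2}, and also $\theta$ over $\hG$, lies over a morphism of the underlying schemes $Y$. So $\chi$ commutes with their direct images, and adjunction gives the pull-back maps of (B1). Apart from these, the two proofs use the isomorphism (\ref{equiv}), proper base change for $\pi$, and the fact that an object which vanishes along $\tau=0$ is extended by zero from $\tau\neq0$. The first holds because $X$ is invariant, and the last is localization. Hence $\mathbf n_1$ and $\mathbf n_2$ are contracted.

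Since $\chi$ commutes with smooth inverse images, homotopy invariance in $\mathbf{SH}$ shows that $H^i(\bt)\to H^i(\bt;\A^1)$ is bijective. Every class $m$ of $\mathbf n_1$ or $\mathbf n_2$ thus satisfies $m=\alpha(1)=\alpha(0)=0$. As $A$ is arbitrary, both error terms vanish.
\end{proof}

\end{document}
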